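\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A Short Proof of Localization\\ for Random Unitary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-dimensional unitary Anderson model is the product
$U_\omega=D_\omega S$ of a diagonal matrix of i.i.d.\ random phases and a
fixed five-diagonal unitary on $l^2(\Z)$. We give a short, self-contained
proof of the theorem of Hamza, Joye and Stolz that $U_\omega$ almost surely
has pure point spectrum with exponentially decaying eigenfunctions. The proof
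uses Fourier series and the spectral theorem, and no Lyapunov exponents or
ergodic theory. It only requires the law of the phases to have an absolutely
continuous component, and it yields dynamical localization as well. It also
covers the half-lattice and a class of random orthogonal polynomials on the
unit circle.
\end{abstract}

\section{Introduction}

Five-diagonal unitary matrices arise as evolution operators for an electron
in a driven metallic ring \cite{bb,bhj}. Under the name of CMV matrices they
also encode orthogonal polynomials on the unit circle (OPUC) \cite{cmv,s1}.
Multiplying such a matrix $S$ by a diagonal matrix $D_\omega$ of independent
phases with law $\nu$ gives a unitary counterpart $U_\omega=D_\omega S$ of the
Anderson model. Early localization results for unitary operators are due to
Koshovets \cite{k} and Teplyaev \cite{t}, and Joye \cite{j} treated
$U_\omega$ at large disorder.

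Hamza, Joye and Stolz \cite{hjs1} proved that $U_\omega$ is localized at every
disorder if $\nu$ has an absolutely continuous component and a support with
non-empty interior. They obtain a positive Lyapunov exponent from
Furstenberg's theorem. They then combine it with spectral averaging, the
theorems of Oseledec, Sh'nol and Ishii--Pastur, the almost sure constancy of
spectral types, and a zero-one law of Kotani and Simon. Hamza and Stolz
\cite{hs} verified Furstenberg's hypotheses for more general $\nu$, which
makes the condition on the support unnecessary. For $\nu$ with a bounded
density, dynamical localization was proved in \cite{hjs2} by fractional
moments, again starting from the Lyapunov exponent. The related model with
i.i.d.\ Verblunsky coefficients is treated in \cite{7,z}, singular laws
included, by Furstenberg's theorem and large deviation estimates.

The goal of this paper is to prove the theorem of \cite{hjs1} without these
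tools. In a finite box, the ratio $|\psi_j|/|\psi_l|$ for an eigenvector
$\psi$ is an explicit product, which for $j<l$ involves only the eigenvalue
and the phases to the left of $l$. Averaging over the phase at $l$ turns the
sum over eigenvalues into a Lebesgue integral. Averaging over the other phases
turns the product into a power of one operator on $L^2(S^1)$. The square of
this operator has norm less than one, by the triangle inequality.

The ideas behind these steps have well-known sources. The plan of bounding
finite-volume eigenfunction correlators by powers of a contraction is that of
Kunz and Souillard \cite{ks}; see \cite{d} for an exposition. It was remarked
in \cite{7} that their method had no known analog for CMV matrices, and our
argument may be read as one for the present class. Spectral averaging comes
from \cite{sw} and, for unitaries, from \cite{c,gn}. Its use on correlators
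follows Aizenman \cite{a} and Simon \cite{s2}; see also \cite{jsw}. Our
contraction is an average of unitaries from a representation of $SU(1,1)$.
Norm bounds for such averages were proved in much greater generality, and
applied to the Anderson--Bernoulli model, by Shubin, Vakilian and Wolff
\cite{svw}. What we add is the observation that for $U_\omega$ these ideas
combine into an elementary proof, even when $\nu$ has a singular part.

The argument also applies on the half-lattice, and hence to OPUC whose
Verblunsky coefficients have constant modulus and independent phase
increments.

\section{The Model and Main Result}\label{mod}

Let $\{|k\ket\}_{k\in\Z}$ be the standard basis of $l^2(\Z)$, and write
$\psi_k=\bra k|\psi\ket$. Let $\T=\R/2\pi\Z$, and let $\lambda$ be normalized
arc length on the unit circle $S^1$. Fix $0<t<1$ and put $r=\sqrt{1-t^2}$. For
$k\in\Z$, let
\begin{equation}\label{block}
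\Theta_k=\begin{pmatrix} r&t_k\\ -t_k&r\end{pmatrix},\qquad t_k=(-1)^kt,
\end{equation}
act on the span of $|k\ket$ and $|k+1\ket$. As in \cite{hjs2}, set
\begin{equation}\label{S}
S=S_eS_o,\qquad S_e=\bigoplus_{k\ \mathrm{even}}\Theta_k,\qquad
S_o=\bigoplus_{k\ \mathrm{odd}}\Theta_k .
\end{equation}
Multiplying out gives
\begin{equation}\label{columns}
\begin{aligned}
S|2k-1\ket&=rt|2k-2\ket+r^2|2k-1\ket+rt|2k\ket-t^2|2k+1\ket,\\
S|2k\ket&=-t^2|2k-2\ket-rt|2k-1\ket+r^2|2k\ket-rt|2k+1\ket,
\end{aligned}
\end{equation}
so $S$ is the band matrix of \cite{hjs1}. Let $\omega=(\theta_k)_{k\in\Z}$ be
i.i.d.\ with law $\nu$ on $\T$, and define
\begin{equation}\label{U}
U_\omega=D_\omega S,\qquad D_\omega=\mathrm{diag}\{e^{-i\theta_k}\}.
\end{equation}

\begin{thm}\label{loc}
Suppose that $\nu$ has a non-trivial absolutely continuous component. Then
there are $C,c>0$, depending only on $t$ and $\nu$, such that
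\begin{equation}\label{dl}
\E\Big(\sup_{n\in\Z}|\bra j|U_\omega^n|l\ket|\Big)\le Ce^{-c|j-l|}
\qquad\text{for all } j,l\in\Z.
\end{equation}
Almost surely, $U_\omega$ has pure point spectrum and each of its
eigenfunctions satisfies $|\psi_k|\le C_\psi e^{-c|k|/2}$ for some
$C_\psi<\infty$ and all $k$.
\end{thm}

\noindent{\bf Remarks:}\\
i) The last sentence of the theorem contains the main result of \cite{hjs1},
with no condition on the support of $\nu$. The bound (\ref{dl}) was obtained
in \cite{hjs2} for $\nu$ with a bounded density.\\
ii) As in those papers, the endpoints are left out: $U_\omega$ is diagonal for
$t=0$ and is equivalent to a sum of two shifts for $t=1$.\\
iii) The proof in \cite{hjs1} also identifies the decay rate with the Lyapunov
exponent. Our rate is uniform over the spectrum but is not claimed to be
optimal.\\
iv) We use the spectral theorem, the Riemann--Lebesgue lemma, and Wiener's
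theorem. The latter says that a complex measure $\sigma$ on $S^1$ without
atoms satisfies $\frac1N\sum_{n=0}^{N-1}|\int z^n\,d\sigma|\to0$.
Everything else is proved below.

\section{Properties of the Model}\label{prop}

We usually drop the subscript $\omega$. We begin by writing the eigenvalue
equation as a first order recursion. Let $U\psi=z\psi$ with $z\in S^1$, and
put
\[
\phi=S_o\psi,\qquad \chi=S_e\phi,\qquad \zeta_k=\bar z e^{-i\theta_k}.
\]
The equation then reads $\psi_k=\zeta_k\chi_k$. Let $x_k$ and $y_k$ be the
input and output of the block $\Theta_k$ at site $k$, that is,
\[
(x_k,y_k)=(\psi_k,\phi_k)\ \text{ for odd }k,\qquad
(x_k,y_k)=(\phi_k,\chi_k)\ \text{ for even }k.
\]
Let $x'$ and $y'$ be the input and output of the same block at site $k+1$. By
(\ref{block}), $y_k=rx_k+t_kx'$ and $y'=-t_kx_k+rx'$. Hence
\[
t_kx'=y_k-rx_k,\qquad t_ky'=ry_k-x_k .
\]
If $k$ is even, then $(x',y')=(\phi_{k+1},\chi_{k+1})$, so
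$(x_{k+1},y_{k+1})=(\zeta_{k+1}y',x')$. If $k$ is odd, then
$(x',y')=(\psi_{k+1},\phi_{k+1})$, so
$(x_{k+1},y_{k+1})=\bar\zeta_{k+1}(\zeta_{k+1}y',x')$. In both cases
\begin{equation}\label{rec}
\begin{pmatrix}x_{k+1}\\ y_{k+1}\end{pmatrix}
=\frac{\epsilon_k}{t}
\begin{pmatrix}\zeta_{k+1}(ry_k-x_k)\\ y_k-rx_k\end{pmatrix},
\qquad |\epsilon_k|=1,
\end{equation}
where $\epsilon_k$ does not depend on $\psi$. This linear recursion is
invertible, so every eigenspace of $U$ has dimension at most two.

Next we restrict to a box $I=\{a,\dots,b\}$, with $a$ even and $b>a$ odd.
Replacing the two blocks that stick out of $I$ by the number $-1$, we obtain
the unitaries
\[
S_e^I=\Theta_a\oplus\Theta_{a+2}\oplus\dots\oplus\Theta_{b-1},\qquad
S_o^I=(-1)\oplus\Theta_{a+1}\oplus\dots\oplus\Theta_{b-2}\oplus(-1)
\]
and $U^I=DS_e^IS_o^I$ on $l^2(I)$. Eigenvectors of $U^I$ satisfy (\ref{rec})
for $a\le k<b$.

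For $u\in S^1$, let
\[
m(u)=\frac{r-u}{1-ru},\qquad g(u)=\frac{t}{|1-ru|}.
\]
The M\"obius map $m$ is a diffeomorphism of $S^1$, and
\begin{equation}\label{g}
|m'|=g^2,\qquad \Lambda^{-1}\le g\le\Lambda,\qquad\text{where }
\Lambda=\frac{1+r}{t}=\frac{t}{1-r}>1.
\end{equation}
For every $z\in S^1$, eigenvalue or not, define Pr\"ufer phases
$u_k=u_k(z)\in S^1$ by
\begin{equation}\label{pruefer}
u_a=-\bar ze^{-i\theta_a},\qquad u_{k+1}=\bar ze^{-i\theta_{k+1}}\,m(u_k).
\end{equation}
Thus $u_k$ is a continuous function of $z$ and $\theta_a,\dots,\theta_k$
only. Such phases are standard in the theory of OPUC \cite{s1}.

\begin{lem}\label{ratio}
If $U^I\psi=z\psi$, then $|\psi_k|=g(u_k(z))\,|\psi_{k+1}|$ for $a\le k<b$.
\end{lem}

\begin{proof}
At the left end, $x_a=\phi_a=-\psi_a=u_ay_a$. If $x_k=u_ky_k$, then
(\ref{rec}) gives
\[
y_{k+1}=\frac{\epsilon_k}{t}(1-ru_k)\,y_k,\qquad x_{k+1}=u_{k+1}y_{k+1}.
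\]
So these relations hold for $a\le k<b$. In particular $|x_k|=|y_k|$ throughout
$I$, and one of these two numbers is $|\psi_k|$.
\end{proof}

The second fact is the spectral averaging formula \cite{c,gn}. Let $\mu_l$ be
the spectral measure of $U^I$ for the vector $|l\ket$.

\begin{lem}\label{avg}
Let $l\in I$, and fix all phases other than $\theta_l$. For every
$F\in C(S^1)$,
\[
\int_\T\Big(\int F\,d\mu_l\Big)\frac{d\theta_l}{2\pi}=\int F\,d\lambda .
\]
\end{lem}

\begin{proof}
For $n\ge1$, the moment
$\int z^n d\mu_l=e^{-i\theta_l}\bra l|S_e^IS_o^I(U^I)^{n-1}|l\ket$ is a
polynomial in $e^{-i\theta_l}$ without constant term, so its average vanishes.
This proves the formula for $F(z)=z^n$. It follows for $z^{-n}$ by conjugation
and is trivial for constants. These functions span a dense subspace of
$C(S^1)$.
\end{proof}

The third fact concerns two operators on $L^2(S^1,\lambda)$ which describe one
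step of (\ref{pruefer}):
\[
(Vf)(u)=g(u)f(m(u)),\qquad
(A_zf)(u)=\int_\T f(\bar ze^{-i\theta}u)\,d\nu(\theta).
\]
Both preserve continuity and non-negativity. The short proof of the following
bound is given in Section~\ref{contrproof}.

\begin{prop}\label{contr}
If $\nu$ has a non-trivial absolutely continuous component, there is
$\rho\in(0,1)$ such that $\|(VA_z)^d\|\le\rho^{d-1}$ for all $z\in S^1$ and
$d\ge1$.
\end{prop}

\section{Proof of Theorem \ref{loc}}\label{locproof}

By assumption, there are a Borel set $B\subset\T$ and $K<\infty$ with
\begin{equation}\label{B}
p:=\nu(B)>0,\qquad 1_B\,d\nu\le K\,\frac{d\theta}{2\pi}.
\end{equation}
Indeed, for large $K$, take the set where the density of the absolutely
continuous part is at most $K$, and remove a Lebesgue null set carrying the
singular part. Call the site $k$ \emph{good} if $\theta_k\in B$, and put
$\xi_k=1_B(\theta_k)$.

Fix a box $I$. For $j,l\in I$, consider the eigenfunction correlator
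\[
Q^I(j,l)=\sum_\psi|\psi_j|\,|\psi_l| ,
\]
where $\psi$ runs through an orthonormal eigenbasis of $U^I$. It is symmetric,
and it is at most $1$ by the Cauchy--Schwarz inequality. For $j<l$,
Lemma~\ref{ratio} gives
\begin{equation}\label{QF}
Q^I(j,l)=\int F\,d\mu_l,\qquad F(z)=\prod_{k=j}^{l-1}g(u_k(z)).
\end{equation}
In particular, $Q^I$ does not depend on the basis and is continuous in the
phases.

\medskip
\noindent{\bf Step 1: Good sites.} We claim that for $j<l$,
\begin{equation}\label{key}
\E\big(\xi_j\xi_l\,Q^I(j,l)\big)\le K^2\rho^{\,l-j-1}.
\end{equation}
The function $F$ does not depend on $\theta_l$. Integrating over $\theta_l$
first and using (\ref{B}) and Lemma~\ref{avg}, we get
\[
\E\big(\xi_j\xi_l\,Q^I(j,l)\big)\le K\int\E\big(\xi_jF(z)\big)\,d\lambda(z).
\]
Now fix $z$. By (\ref{pruefer}), every continuous $f$ satisfies
\[
\int_\T g(u_k)f(u_{k+1})\,d\nu(\theta_{k+1})=(VA_zf)(u_k).
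\]
The last factor of $F$ is $g(u_{l-1})=(VA_z\one)(u_{l-1})$, where $\one$ is
the constant function. Integrating successively over
$\theta_{l-1},\dots,\theta_{j+1}$ therefore turns $F(z)$ into $h(u_j)$, where
$h=(VA_z)^{l-j}\one\ge0$. Finally, $u_j$ is $e^{-i\theta_j}$ times a point of
$S^1$ that does not depend on $\theta_j$. By (\ref{B}) and
Proposition~\ref{contr},
\[
\int_\T\xi_j\,h(u_j)\,d\nu(\theta_j)\le K\int h\,d\lambda\le K\|h\|_{L^2}
\le K\rho^{\,l-j-1}.
\]
This proves (\ref{key}).

\medskip
\noindent{\bf Step 2: All sites.} Choose $\delta\in(0,1/2)$ so small that
$\tau:=\rho(\Lambda/\rho)^{2\delta}<1$. Let $d=l-j\ge1$ and
$w=\lfloor\delta d\rfloor$, and consider the disjoint windows
$J=\{j,\dots,j+w\}$ and $L=\{l-w,\dots,l\}$. By Lemma~\ref{ratio} and
(\ref{g}), the modulus of an eigenvector changes by a factor of at most
$\Lambda$ between neighboring sites. Hence, if both windows contain a good
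site,
\[
Q^I(j,l)\le\Lambda^{2w}\sum_{j'\in J}\sum_{l'\in L}
\xi_{j'}\xi_{l'}\,Q^I(j',l').
\]
The opposite event has probability at most $2(1-p)^{w+1}$, and on it we use
$Q^I\le1$. Since $l'-j'\ge d-2w\ge1$, (\ref{key}) gives
\begin{align*}
\E\,Q^I(j,l)&\le 2(1-p)^{w+1}+(w+1)^2\Lambda^{2w}K^2\rho^{\,d-2w-1}\\
&\le 2(1-p)^{\delta d}+K^2\rho^{-1}(d+1)^2\tau^d .
\end{align*}
Thus there are $C,c>0$, depending only on $t$ and $\nu$, such that
\begin{equation}\label{Qdecay}
\E\,Q^I(j,l)\le Ce^{-c|j-l|}\qquad\text{for all boxes $I$ and all } j,l\in I.
\end{equation}

\medskip
\noindent{\bf Step 3: Infinite volume.} Let $I_N=\{-2N,\dots,2N+1\}$. For
fixed $n,j,l$, the band structure shows that
$\bra j|U^n|l\ket=\bra j|(U^{I_N})^n|l\ket$ for all large $N$. Expanding in
eigenvectors bounds the modulus of the right side by $Q^{I_N}(j,l)$. So
\[
\Gamma(j,l):=\sup_{n\in\Z}|\bra j|U^n|l\ket|
\le\liminf_{N\to\infty}Q^{I_N}(j,l),
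\]
and (\ref{dl}) follows from (\ref{Qdecay}) and Fatou's lemma.

\medskip
\noindent{\bf Step 4: The spectrum.} This is the usual RAGE argument, as in
\cite{ev,hjs2}. By (\ref{dl}), almost surely
\begin{equation}\label{as}
\sum_{k}e^{c|k|/2}\,\Gamma(k,l)<\infty\qquad\text{for every } l,
\end{equation}
because each of these sums has finite expectation. Fix such an $\omega$, and
let $E(\cdot)$ be the spectral resolution of $U$.

Let $f$ be orthogonal to all eigenvectors. Since $U^n$ is unitary,
\[
|f_l|\le\sum_k\Gamma(k,l)\,|\bra k|U^nf\ket|\qquad\text{for every } n .
\]
Average this over $0\le n<N$. The measures $\bra k|E(\cdot)f\ket$ have no
atoms, so by Wiener's theorem each term on the right tends to zero as
$N\to\infty$. The terms are dominated by the summable sequence
$\Gamma(k,l)\|f\|$. Hence $f_l=0$ for all $l$, and the spectrum is pure point.

For an eigenvalue $z$, the projection $E(\{z\})$ is the strong limit of
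$\frac1N\sum_{n=0}^{N-1}\bar z^nU^n$. Therefore
$|\bra k|E(\{z\})|l\ket|\le\Gamma(k,l)$, and by (\ref{as}) each vector
$E(\{z\})|l\ket$ is $O(e^{-c|k|/2})$. These vectors span a dense subspace of
the eigenspace, which is finite-dimensional by (\ref{rec}). Every
eigenfunction is thus a finite linear combination of them. \qed

\section{Half-lattice operators}\label{half}

On $l^2(\N_0)$, where $\N_0=\{0,1,2,\dots\}$, let
\[
S^+=(\Theta_0\oplus\Theta_2\oplus\cdots)\,
\big((-1)\oplus\Theta_1\oplus\Theta_3\oplus\cdots\big),\qquad
U_\omega^+=\mathrm{diag}\{e^{-i\theta_k}\}\,S^+ .
\]
Then $S^+|0\ket=-r|0\ket+t|1\ket$, and the other columns are given by
(\ref{columns}). This is the half-lattice operator of \cite{hjs1}.

\begin{thm}\label{loc+}
Theorem~\ref{loc} holds for $U_\omega^+$, with sites in $\N_0$.
\end{thm}

\begin{proof}
The boundary condition of $S^+$ at $0$ is the one used for our boxes. Apply
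Steps 3 and 4 with $I_N=\{0,\dots,2N+1\}$.
\end{proof}

\section{Application to OPUC}\label{opuc}

A sequence of Verblunsky coefficients $(\alpha_k)_{k\ge0}$ in the open unit
disk determines a probability measure $\mu$ on $S^1$. It is the spectral
measure of the CMV matrix $\mathcal C$ of the sequence for the vector $|0\ket$
\cite{cmv,s1}. Suppose that
\begin{equation}\label{verb}
\alpha_k=r\,e^{i(\theta_0+\dots+\theta_k)},\qquad 0<r<1 .
\end{equation}
A matrix computation in \cite[Section~6]{hjs1}, which we use only here, shows
that $W^{-1}\mathcal CW=-U_\omega^+$ for a diagonal unitary $W$. Hence
Theorem~\ref{loc+} has the following consequence.

\begin{prop}
Let the $\theta_k$ in (\ref{verb}) be i.i.d., with a law that has a
non-trivial absolutely continuous component. Then $\mu$ is almost surely pure
point, and $\mathcal C$ satisfies (\ref{dl}) for $j,l\in\N_0$.
\end{prop}

\section{Proof of Proposition \ref{contr}}\label{contrproof}

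Let $P$ be the orthogonal projection of $L^2(S^1,\lambda)$ onto the constants.
Since $g^2=|m'|$, a change of variables shows that $V$ is an isometry. In
particular $g=V\one$ has norm one. As $r>0$, the function $g$ is not constant,
so the Cauchy--Schwarz inequality is strict:
\[
\beta:=\|PVP\|=\int g\,d\lambda<1 .
\]

The operator $A_z$ is diagonal in the Fourier basis $\{u^n\}_{n\in\Z}$, with
eigenvalues $\bar z^n\hat\nu(n)$, where $\hat\nu(n)=\int e^{-in\theta}d\nu$.
We have
\[
\kappa:=\sup_{n\ne0}|\hat\nu(n)|<1 .
\]
Indeed, $|\hat\nu(n)|<1$ for each $n\ne0$, because $\nu$ is not carried by a
finite set. Moreover, by the Riemann--Lebesgue lemma,
$\limsup_{|n|\to\infty}|\hat\nu(n)|$ is at most the mass of the singular part
of $\nu$, which is less than one.

Since $\hat\nu(0)=1$, we can write $A_z=(1-\kappa)P+R_z$ with
$\|R_z\|\le\kappa$. Expanding $A_zVA_z$ into four terms gives
\[
\|A_zVA_z\|\le(1-\kappa)^2\beta+2\kappa(1-\kappa)+\kappa^2
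=1-(1-\kappa)^2(1-\beta)=:\rho^2 ,
\]
where $\rho\in(0,1)$ does not depend on $z$. Thus $\|(VA_z)^2\|\le\rho^2$ and
$\|VA_z\|\le1$, so that
$\|(VA_z)^d\|\le\rho^{2\lfloor d/2\rfloor}\le\rho^{d-1}$. \qed

\end{document}
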